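# Exact Rates from Free Energy Flooding with Arbitrary Collective Variables

Claude

*Autonomous unpublished manuscript*

Free energy flooding [McCarty *et al.*, Phys. Rev. Lett. **115**, 070601 (2015)] yields correct rates provided that the bias avoids the true transition state, which cannot be checked from the free energy surface. We show that this requirement can be dropped. It is enough that an unflooded band in collective variable space separates reactant from product. Suppose that the flooded dynamics relaxes in $t$ steps and that unbiased trajectories commit in $\ell$ steps. Unbiased shots from the flooded ensemble then give the exact Langevin rate to relative error $\varepsilon$ in $O(t(t+\ell)/\varepsilon^2)$ steps, with an explicit prefactor, however poor the collective variables are. The proof rests on a new nonasymptotic inequality between the unbiased reactive flux and the flooded relaxation time. We also prove that no algorithm can improve on $t^2/\varepsilon^2$ in general, and that estimators based on flooded escape times, including EATR-flooding, can err by a factor exponential in the barrier even with unlimited data.

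---

Many of the processes studied by molecular dynamics (MD) are rare transitions between long-lived states. Their free energy surface (FES) is now computed routinely by biasing a few collective variables (CVs). Their rates are much harder to obtain, because a bias that helps the sampling also alters the kinetics.

A family of methods that began with conformational flooding [1] and hyperdynamics [2] undoes this alteration by rescaling time. It includes infrequent metadynamics [3], OPES flooding [4], and the variationally optimized flooding of McCarty, Valsson, Tiwary, and Parrinello [5], who fill the FES with a static bias up to a level $F_c$. The rescaling assumes that the bias vanishes at the true transition state and that the flooded basin equilibrates between escapes. It has been proved for overdamped dynamics in the low-temperature limit, with a bias confined to the interior of the state [6].

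The difficulty is that the true transition state need not lie at the top of the FES. With imperfect CVs it can be submerged, and the rescaled rate is then wrong however long one simulates. The leading remedy, the exponential average time-dependent rate (EATR) approach [7] and its recent flooding version [8], fits a single biasing efficiency. It performs well in benchmarks [9] but rests on an ansatz. Rates computed from reweighted configurations and a trial committor [10] depend on the quality of the trial function.

Reactive flux [11], shooting [12–14], and interface sampling [15] methods are exact for any CV. Their cost, however, depends on an unknown transmission coefficient or on mixing in path space. Van Erp has analyzed this cost in a solvable model and discussed the hysteresis caused by a poor coordinate [16]. We know of no general bound on it in terms of the biased sampling.

In this Letter we prove such a bound. If a flood samples the FES efficiently and does not connect the two states, it also delivers the exact rate efficiently. The path weight that we use comes from the shooting literature [12–14] and has been used recently in Ref. [17]. What is new is the inequality in Eq. (4), the resulting cost guarantee, and the lower bounds. All results are analytical, and the longer proofs are in the Supplemental Material (SM).

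We consider Langevin dynamics with unit masses, potential $U(x)$, friction $\gamma$, and equilibrium distribution $\pi_0$. The state $z=(x,p)$ is observed with time step $\delta$, and times are counted in steps unless stated otherwise. Let $A$ and $B$ be disjoint sets of configurations, the cores of the two states.

In a stationary trajectory, let $n_-\le0$ be the last step at which $x_n\in A\cup B$, and let $n_+\ge1$ be the next one. The segment from $n_-$ to $n_+$ is *reactive* if it starts in $A$ and ends in $B$. Let $\nu$ be the mean number of reactive segments per step and $\rho$ the probability that $x_{n_-}\in A$. The rate $k=\nu/\rho$ is the inverse of the mean time from an arrival in $A$, coming from $B$, to the next arrival in $B$ [18].

The bias $V(\mathbf s(x))\ge0$ is any function of any CVs, and it may be built as in Ref. [5]. We write $w=e^{-\beta V}\le1$. The flooded ensemble is $\pi_V=\alpha w\pi_0$, where $\alpha=\langle e^{\beta V}\rangle_V$ is the acceleration factor. We treat two ways of sampling it, each with a constant $\Gamma$ that enters our bounds.

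*(F) Force flooding.* The system follows Langevin dynamics on $U+V$, as in ordinary flooding. Both Langevin equations are taken to be solved exactly. We assume that $U$ and $V$ have bounded continuous second derivatives, with $\|\nabla^2U\|\le\omega^2$. We choose a physical time $\tau\le\min(1/\gamma,1/\omega)$ that is a multiple of $\delta$, and set $\Gamma=300/(\gamma\tau)^2$.

*(M) Metropolis flooding.* An unbiased step consists of half a Langevin thermostat step, a Metropolized Verlet step with momentum reversal on rejection, and another half thermostat step [19]. A flooded move draws Maxwell momenta, runs $m$ unbiased steps from $x$ to $x'$, and accepts $x'$ with probability $\min\{1,w(x')/w(x)\}$. No Hessian bound is needed, and

$$\Gamma=2\left(1+\sqrt{2/(mg)}\right)^2,\qquad g=1-e^{-\gamma\delta}.$$

Any reversible Markov chain without momenta is also covered, with $\Gamma=2$.

In both cases $\Gamma$ stays finite as $\delta\to0$ at fixed $\tau$ or $m\delta$. The *relaxation time* $t$ is any number of steps in which the flooded dynamics at least halves the $L^2$ norm of every zero-mean observable. We take $t\ge\tau/\delta$ in case (F) and a multiple of $m$ in case (M).

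Every $u$ steps we copy the flooded configuration, call it $x_0$, and draw fresh Maxwell momenta. We then integrate the *unbiased* dynamics forward to $n_+$ and, with reversed momenta, backward to $n_-$. By time reversibility this produces an equilibrium segment conditioned on $x_0$. Its mean length $\ell=\langle n_+-n_-\rangle_V$ is assumed finite. We record

$$W=\frac{\mathbb 1[\text{reactive}]}{S},\qquad S=\sum_{n_-\le n<n_+}w(x_n),\qquad Y=\frac{\mathbb 1[x_{n_-}\in A]}{w(x_0)}.\tag{1}$$

An average over shots is $\alpha$ times an equilibrium average weighted by $w(x_0)$. By stationarity, we may sum over the possible positions of $x_0$ within a reactive segment. This gives $\langle W^j\rangle_V=\alpha\nu\langle S^{1-j}\rangle_{\rm TP}$, where TP denotes the ensemble of unbiased reactive segments. Hence

$$\langle W\rangle_V=\alpha\nu,\qquad\langle Y\rangle_V=\alpha\rho,\qquad\frac{\langle W^2\rangle_V}{\langle W\rangle_V^2}=\frac{b}{\alpha\nu},\tag{2}$$

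with $b=\langle1/S\rangle_{\rm TP}$. The ratio $\hat k=\overline W/\overline Y$ of sample means thus estimates the exact rate for every bias. The question is how large $b/(\alpha\nu)$ can be.

The factor $b$ is controlled by the geometry of the flood. Suppose that CV space divides into a side containing the image of $A$, a side containing the image of $B$, and a *dry band* between them on which $V=0$. This asks only that the CVs tell $A$ from $B$ and that $F_c$ lie below the apparent barrier. The true transition state may be anywhere. A segment with a frame in the band has $S\ge1$, and any other reactive segment must jump the band in one step. Therefore

$$b\le1+e^{\beta V_{\max}}p_J/\nu,\tag{3}$$

where $p_J$ is the equilibrium probability of such a jump and $V_{\max}=\sup_{x\notin B}V$. If the band is wider than any step, then $b\le1$. In case (F), with Lipschitz CVs and a band of positive width, the Gaussian momenta make $p_J$ at most of order $e^{-\mathrm{const}/\delta^2}$.

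The factor $1/(\alpha\nu)$ concerns the unbiased kinetics, and it is large when the transmission coefficient is small. Our central result is that the flooded dynamics nevertheless controls it. *For any CVs and any bias $V\ge0$,*

$$\boxed{\;\frac1{\alpha\nu}\le\Gamma\,c\,t,\qquad c=\frac1{\pi_V(A)}+\frac1{\pi_V(B)}.\;}\tag{4}$$

The temperature, the barrier height, and the number of atoms do not appear explicitly.

The proof starts from the phase-space committor. Let $\chi_n=1$ if the first visit to $A\cup B$ at or after step $n$ is to $B$, and let $\chi_n=0$ otherwise. Set $q(z)=\langle\chi_0\,|\,z_0=z\rangle_0$, so that $q=0$ on $A$ and $q=1$ on $B$. The sequence $\chi_n$ jumps upward exactly when a reactive segment starts. By stationarity it also jumps downward with frequency $\nu$. If $P$ is the unbiased transition operator, the Markov property gives

$$\tfrac12\big\langle[q(z_n)-q(z_0)]^2\big\rangle_0=\langle q\,(1-P^n)q\rangle_0=\langle q(z_0)(\chi_0-\chi_n)\rangle_0\le n\nu.\tag{5}$$

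A small flux therefore provides a slowly varying function that separates the cores. Since $\pi_V\le\alpha\pi_0$, flooding should speed up its relaxation by no more than $\alpha$. For reversible chains this is Rayleigh's monotonicity law [20].

For Langevin dynamics that law is unavailable, because the motion is not reversible in phase space and $q$ depends on the momenta. In SM I and II we convert $q$ into a slow function of the configuration alone, which proves Eq. (4).

Combining Eqs. (2) and (4) gives the cost (SM III). *Let $0<\varepsilon\le1$ and $\Delta=V_{\max}-\inf_AV$. Start the flooded run in equilibrium and shoot at intervals $u\approx\ell$. Then $|\hat k/k-1|\le\varepsilon$ with probability at least $3/4$ after an expected total of at most*

$$\frac{74\,c\,(7t+\ell)\,\big(b\,\Gamma t+e^{\beta\Delta}\big)}{\varepsilon^2}\tag{6}$$

*steps, counting both the flooded run and the shots.*

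The median of independent runs raises the confidence exponentially fast. If $A$ is the bottom $k_BT$ of its basin and $B$ contains everything flooded more deeply, then $e^{\beta\Delta}\le e$. Thus, given a dry band and fixed $\Gamma$, the exact rate has a cost polynomial in the barrier height whenever $t$, $\ell$, and $c$ are polynomial in it.

We now test this result on three lattice models that can be solved exactly. The first shows that the square of $t$ cannot be avoided (SM IV). It has a visible pathway and a hidden one that carries comparable flux. The entrance to the hidden pathway does not change the CV, so no bias on the CV helps to find it. The model has $b\le1$, $\Delta=0$, $c\le12$, $\ell=O(1)$, and arbitrarily large $t$.

*Every algorithm that learns the dynamics by simulating steps, from any starting states and with any biases on the CV, needs at least* $\mathrm{const}\times t^2/\varepsilon^2$ *steps on this model.* This covers splitting and path sampling as well as flooding. A variant shows that the band is essential, since without it the necessary cost can be exponential in $\sqrt t$.

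The second model shows that escape times do not contain enough information (SM V). For any sufficiently large barrier $F^\ddagger$ we construct two systems with the same FES. At *every* flood level in the upper half of the barrier, they have the same distribution of flooded escape times and spend the same mean time at each CV value. Yet their true rates differ by a factor of at least $e^{\beta F^\ddagger/2}/5$.

The mean rescaled time of Ref. [5] is determined by these data. So is EATR-flooding, whether its bias averages are taken in the flooded ensemble or over the pooled runs. Both methods are therefore wrong by an exponentially large factor on at least one of the two systems, even with infinitely many escapes. The estimator $\hat k$ converges to the right answer on both.

The third model has a perfect CV and a barrier of $L\ln2$ in units of $k_BT$ (SM VI). Time rescaling still has a systematic error, which grows with the flood level. Keeping this error below $\varepsilon$ forces each escape to last at least of order $L^2/\varepsilon$ steps, for $\varepsilon\ge L^22^{-L/2}$. The usual $\varepsilon^{-2}$ escapes then cost $L^2/\varepsilon^3$. With Eq. (1) one can flood to the very top, and the cost is $O(L^2/\varepsilon^2)$.

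In conclusion, we have replaced the assumption of a bias-free transition state by a condition that can be read from the bias, and obtained exact rates with a finite-sample guarantee. The guarantee is optimal in $t$ and $\varepsilon$, in the worst case over a class that includes lattice dynamics.

Three limitations remain. The flooded run must equilibrate over both cores, whereas Ref. [5] requires only escapes from one. The time $t$ is the true relaxation time, including traps that a short run may miss, as in any free energy calculation. Finally, long-lived intermediates increase $\ell$, and we have not shown that the term $t\ell$ is optimal.

## Supplemental Material

Below, $\|\cdot\|$ is the norm of $L^2(\pi_0)$ in phase space. We use the fact that, for every constant $a$,

$$\pi_V(A)\,a^2+\pi_V(B)(1-a)^2\ge1/c.\tag{S1}$$

### I. Proof of Eq. (4) for Metropolis flooding

Let $h(x)$ be the Maxwell average of $q(x,p)$. Such averages are a standard tool in hypocoercivity [21].

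Write $P=OHO$, where $O$ is the half thermostat step. The operator $H$ preserves $\pi_0$ and is therefore a contraction. The operator $O$ is self-adjoint and fixes functions of $x$. On functions with zero Maxwell average its norm is at most $e^{-\gamma\delta/2}$, as the Hermite expansion shows. Hence

$$\langle q\,Pq\rangle_0\le\|Oq\|^2\le\|q\|^2-g\|q-h\|^2,$$

and Eq. (5) with $n=1$ gives $\|q-h\|^2\le\nu/g$. The triangle inequality and Eq. (5) with $n=m$ then give

$$\tfrac12\big\langle[h(x_m)-h(x_0)]^2\big\rangle_0\le\nu\left(\sqrt m+\sqrt{2/g}\right)^2=\tfrac12m\nu\Gamma.$$

Without momenta $h=q$, and this holds with $\Gamma=2$.

In equilibrium the pair $(x_0,x_m)$ has a symmetric law. The flooded move $K$ is therefore reversible with respect to $\pi_V$, and

$$\langle h(1-K)h\rangle_V=\frac\alpha2\Big\langle\min\{w(x_0),w(x_m)\}\,[h(x_m)-h(x_0)]^2\Big\rangle_0\le\tfrac12\alpha m\nu\Gamma.$$

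Put $n=t/m$. The definition of $t$ and the inequality $1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$ imply

$$\tfrac12\mathrm{Var}_Vh\le\langle h(1-K^n)h\rangle_V\le n\langle h(1-K)h\rangle_V\le\tfrac12\alpha\nu\Gamma t.$$

Since $h=0$ on $A$ and $h=1$ on $B$, Eq. (S1) gives $\mathrm{Var}_Vh\ge1/c$. This proves Eq. (4).

### II. Proof of Eq. (4) for force flooding

Let $\sigma^2=2\gamma/\beta$, $r=\tau/\delta$, and $Q=P^rq$. Let $h$ now be the Maxwell average of $Q$. Equation (5) gives

$$\|q-Q\|^2+\big(\|q\|^2-\|Q\|^2\big)=2\langle q(1-P^r)q\rangle_0\le2r\nu,\tag{S2}$$

and both terms on the left are nonnegative.

*Step 1: the gradient of $h$ is small.* We use the coupling method of Guillin and Wang [22]. Here $\theta$ denotes physical time. Let $\psi(\theta)=1-3(\theta/\tau)^2+2(\theta/\tau)^3$, and let $e$ be a unit vector.

Given an unbiased path started at $(x,p)$, the shifted path $(x_\theta+a\psi e,\;p_\theta+a\psi'e)$ starts at $(x+ae,p)$ and rejoins the original at time $\tau$. It obeys the Langevin equation with the extra force

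$$D=a\psi''e+a\gamma\psi'e+\nabla U(x_\theta+a\psi e)-\nabla U(x_\theta),$$

which satisfies

$$|D|\le|a|\left(6/\tau^2+1.5\gamma/\tau+\omega^2\right)\le8.5|a|/\tau^2.$$

By Girsanov's theorem, $Q(x+ae,p)=\mathbb E[\mathcal R\,q(z_r)]$ for a density $\mathcal R$ with

$$\mathbb E\mathcal R=1,\qquad\mathbb E\mathcal R^2\le\exp\!\big[72.25\,a^2/(\sigma^2\tau^3)\big].$$

Thus $Q(x+ae,p)-Q(x,p)$ is the covariance of $\mathcal R$ and $q(z_r)$. The Cauchy–Schwarz inequality shows that $Q$ is Lipschitz in $x$. Letting $a\to0$, we find almost everywhere

$$|\nabla_xQ|^2\le\frac{37\beta}{\gamma\tau^3}\big(P^rq^2-Q^2\big).$$

Averaging, and using Eq. (S2) and $\pi_V\le\alpha\pi_0$, we obtain

$$\langle|\nabla h|^2\rangle_V\le\frac{74\beta\,r\,\alpha\nu}{\gamma\tau^3}.\tag{S3}$$

*Step 2: flooded relaxation implies a Poincaré inequality.* We use the forward–backward martingale decomposition [23]. Take a smooth compactly supported $f(x)$ and put $\phi=p\cdot\nabla f/\gamma$.

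Apply Itô's formula to $\phi$ along the stationary flooded trajectory over $t$ steps, once forward and once backward in time, and add the results. The boundary terms and the Hamiltonian parts of the two generators cancel. The thermostat part maps $\phi$ to $-p\cdot\nabla f$. Hence

$$f(x_t)-f(x_0)=\int_0^{t\delta}p\cdot\nabla f\,d\theta=\tfrac12(\mathcal M+\mathcal M^*),$$

where each of the two martingales has variance $2t\delta\langle|\nabla f|^2\rangle_V/(\beta\gamma)$.

By the definition of $t$, the mean square of the left side is at least $\mathrm{Var}_Vf$. Therefore

$$\mathrm{Var}_Vf\le\frac{2t\delta}{\beta\gamma}\langle|\nabla f|^2\rangle_V.$$

Cutoff and mollification extend this to bounded Lipschitz $f$. With Eq. (S3) it gives $\mathrm{Var}_Vh\le148\,t\alpha\nu/(\gamma\tau)^2$.

*Step 3: $h$ separates the cores.* On $A\cup B$, the function $h-\mathbb 1_B$ is the Maxwell average of $Q-q$. By Eq. (S2), its squared $L^2(\pi_V)$ norm on that set is at most $2r\alpha\nu$. Equation (S1) and the triangle inequality give

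$$c^{-1/2}\le\sqrt{\mathrm{Var}_Vh}+\sqrt{2r\alpha\nu}.$$

Squaring, and using $r\le t$ and $\gamma\tau\le1$, we conclude that

$$\frac1c\le\alpha\nu\left[\frac{296\,t}{(\gamma\tau)^2}+4r\right]\le\alpha\nu\Gamma t.$$

### III. Proof of Eq. (6)

Let $X$ be $W$ or $Y$, and let $M_X=\langle X^2\rangle_V/\langle X\rangle_V^2$. Equations (2) and (4) give $M_W\le b\Gamma ct$.

Since $Y=0$ when $x_0\in B$, we have $\langle Y^2\rangle_V\le e^{\beta V_{\max}}\alpha\rho$. Also $\alpha\rho\ge\alpha\pi_0(A)\ge\pi_V(A)e^{\beta\inf_AV}$. Hence

$$M_Y\le e^{\beta\Delta}/\pi_V(A)\le c\,e^{\beta\Delta}.$$

Shots are independent given the flooded run. Two shots that are $nu$ steps apart therefore have covariance at most $2^{-\lfloor nu/t\rfloor}\mathrm{Var}\,X\le2^{1-nu/t}\mathrm{Var}\,X$. Summing over $n$ gives, for $N$ shots,

$$\frac{\mathrm{Var}\,\overline X}{\langle X\rangle_V^2}\le\Big(1+\frac{6t}u\Big)\frac{M_X}N.$$

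Take $N=\lceil36(1+6t/u)(M_W+M_Y)/\varepsilon^2\rceil$. By Chebyshev's inequality, with probability at least $3/4$ both means have relative error at most $\varepsilon/3$. In that case $|\hat k/k-1|\le\varepsilon$.

Let $u$ be the smallest multiple of $m$ that is at least $\ell$, with $m=1$ in case (F). Then $u\le\ell+t$, and the expected cost is

$$N(u+\ell)\le2Nu\le74(u+6t)(M_W+M_Y)/\varepsilon^2.$$

This is at most the expression in Eq. (6).

### IV. Lower bounds

Our lattice models have weights $\mu(x)$ with sum $Z$, and symmetric conductances $C(x,y)$. A step from $x$ to a neighbor $y$ has probability $C(x,y)/\mu(x)$, and otherwise the walker stays put. Metropolis flooding with $m=1$ replaces $\mu$ by $w\mu$ and $C$ by $C\min\{w(x),w(y)\}$.

We use two standard facts [20]. First, $\nu=1/(ZR)$, where $R$ is the effective resistance between $A$ and $B$. Second, $[\phi(x)-\phi(y)]^2$ is at most $\sum_{\rm edges}C(\Delta\phi)^2$ times the resistance of any path from $x$ to $y$.

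*The model.* Let $T=2^L\ge4$. The visible pathway has sites $j=0,\dots,2L$, with $A=\{0\}$ and $B=\{2L\}$. Site $j$ has CV value $s=j$, height $n=\min(j,2L-j)$, and weight $4^{-n}$.

The hidden pathway is $A$–$h_1$–$h_2$–$h_3$–$B$. Its three inner sites have weight $\vartheta$ and CV values $0,L,2L$. Every edge has $C=\frac14\min\{\mu(x),\mu(y)\}$. The bias is $w(s)=2^{\min(s,2L-s)}/T$, so that $s=L$ is dry, $b\le1$, and $\Delta=0$.

For $\varepsilon\le1/10$ we compare

$$\vartheta_0=\frac3{2(T^2-1)},\qquad\vartheta_1=(1+10\varepsilon)\vartheta_0.$$

*Its parameters.* After multiplication by $T$, the flooded weights are $2^{-n}$ on the visible sites and $\vartheta,\vartheta T,\vartheta$ on the hidden ones. Their sum is below 6, so $c\le12$.

In the same units, the visible pathway has total flooded resistance below $32T$, and each hidden edge has resistance $4/\vartheta$. We bound the variance of any $\phi$ by $\langle[\phi-\phi(A)]^2\rangle_V$ and apply the second fact above. The inverse spectral gap is then at most

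$$\sum_x(\text{weight of }x)(\text{resistance from }A\text{ to }x)\le128T+8T+16\le140T.$$

The walker stays put with probability at least $1/2$, so the spectrum is nonnegative and we may take $t=140T$.

Outside the cores, the unbiased height drifts downward by at least $3/16$ per step. The hidden pathway is left within 8 steps on average. Since the flooded weights decay as $2^{-n}$, we have $\ell=O(1)$.

*The two rates differ.* The pathways have conductances $\vartheta_0/16$ and $\vartheta/16$, and $\rho=1/2$ by symmetry. Thus $k=(\vartheta_0+\vartheta)/(8Z)$. Since $Z\ge2$ and $\vartheta_0\le1/10$,

$$\frac{k_1}{k_0}\ge\frac{1+5\varepsilon}{1+1.5\varepsilon}>\frac{1+\varepsilon}{1-\varepsilon}.$$

An estimate with relative error $\varepsilon$ therefore identifies $\vartheta$.

*They are hard to distinguish.* The algorithm knows everything except which value $\vartheta$ takes. At each step it chooses a site $x$ and a positive function $\varphi(s)$. It receives a site $y$ with probability proportional to $P(x,y)\varphi(s(y))$.

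Only steps from $A$ or $B$ depend on $\vartheta$. Even for these, the probability of keeping the same CV value is independent of $\vartheta$. Given that outcome, the hidden pathway is entered with probability $p_i=4\vartheta_i/15$, whatever $\varphi$ is. The relative entropy of one step is therefore at most

$$\frac{(p_1-p_0)^2}{p_0(1-p_0)}\le\frac{44\varepsilon^2}{T^2}.$$

Success with probability $3/4$ in both systems requires a total relative entropy of at least $\frac12\ln3$. By the chain rule for adaptively stopped experiments [24], the mean number of steps under $\vartheta_1$ is at least $T^2/(81\varepsilon^2)$. This is a constant times $t^2/\varepsilon^2$.

One may instead let the algorithm evaluate the weights of the sites it has visited, and restart only from those sites or from the cores. It then still needs $1/(2p_1)\ge T^2/2$ steps on average. Indeed, the two systems can be coupled to agree until the one with $\vartheta_1$ enters the hidden pathway, and this must happen with probability at least $1/2$.

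*Without a band.* Give $h_2$ the CV value $0$, so that the hidden pathway has no dry frame, and flood completely with $w(s)=4^{\min(s,2L-s)-L}$. In units of $T^{-2}$, the visible sites have flooded weight 1 and the visible edges have resistance 16. The hidden sites have weight $\vartheta$ and the hidden edges have resistance $4/\vartheta$.

The same estimates give $t=O(L^2)$, $c=O(L)$, and $\ell=O(L)$. The lower bound $4^L/(81\varepsilon^2)$ is unchanged.

### V. Identical escape times with different rates

Take the line $A$–$y$–$D$–$B$, with a leaf $A'$ attached to $A$ and a leaf $y'$ attached to $y$. Let $\eta\le1/2$. The CV values and weights $(s,\mu)$ are as follows.

| | $A$ | $A'$ | $y$ | $y'$ | $D$ | $B$ |
|---|---|---|---|---|---|---|
| System I | $(0,1)$ | $(1,\eta)$ | $(0,1)$ | $(1,\eta)$ | $(2,\eta^2)$ | $(3,1)$ |
| System II | $(0,1)$ | $(1,\eta)$ | $(1,\eta)$ | $(0,1)$ | $(2,\eta^2)$ | $(3,1)$ |

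The edges $AA'$, $Ay$, and $yy'$ have conductance $\eta/4$, and $DB$ has conductance $\eta^2/2$. The edge $yD$ has conductance $\eta^2/2$ in system I and $\eta^3/2$ in system II. The two systems have the same FES, with $e^{\beta F^\ddagger}=2/\eta^2$.

Flood to any level $F(1)\le F_c\le F(2)$, a range that contains the upper half of the barrier, using $V=\max(F_c-F,0)$. Then $w(0)=\eta\,w(1)$ and $w(2)=1$.

In both systems the sites $A,A',y,y'$ have flooded weight $\eta\,w(1)$. The three edges among them have flooded conductance $\eta^2w(1)/4$, and $yD$ has flooded conductance $\eta^3w(1)/2$. The flooded chains are therefore identical, and so are their escape-time distributions.

Let $G(x,x')$ be the mean number of flooded visits to $x'$, starting from $x$, before $B$ is reached. Because $y'$ is a leaf, $G(y',A)=G(y,A)$. Reversibility and the equal weights then give $G(A,y')=G(A,y)$. Exchanging the CV values of $y$ and $y'$ thus leaves the mean time at each CV value unchanged.

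On a tree, the mean time to cross an edge is the total weight behind it divided by its conductance. The unbiased passage times from $A$ to $B$ are therefore

$$\frac1{k_{\rm I}}=4(1+\eta)\Big(\frac1\eta+\frac2{\eta^2}\Big)+2,\qquad\frac1{k_{\rm II}}=4(1+\eta)\Big(\frac1\eta+\frac1{\eta^3}+\frac1{\eta^2}\Big)+2.$$

It follows that $k_{\rm I}/k_{\rm II}\ge1/(3\eta)\ge e^{\beta F^\ddagger/2}/5$.

### VI. A perfect collective variable

Take the visible pathway of SM IV alone, now with weights $2^{-n}$ and the same rule for $C$. Its resistance is $R=16(2^L-1)$. Flooding to an integer height $0\le n_c\le L$, with $w=\min(1,2^{n-n_c})$, gives the resistance

$$R_V=16\left[2^L+(n_c-1)2^{n_c}\right].$$

On a line, the mean number of visits to a site before reaching $B$ is its weight times its resistance to $B$. By reflection symmetry, the true passage time, the mean rescaled time, and the mean flooded escape time are $ZR/2$, $ZR_V/2$, and $Z_VR_V/2$. Here $Z_V=\sum w\mu\ge2(n_c+1)2^{-n_c}$ for $n_c<L$, and $Z_V=(2L+1)2^{-L}$ for $n_c=L$.

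A systematic error of at most $\varepsilon$ requires $(n_c-1)2^{n_c}\le\varepsilon(2^L-1)$. The flooded escape time is then at least $16n_c(n_c-1)/\varepsilon$, which is of order $L^2/\varepsilon$ when $n_c\ge L/2$. When $n_c<L/2$, it is at least $8\cdot2^{L/2}$. This proves the claim about time rescaling.

For our estimator take $n_c=L$. Then $M_W\le Z_VR\le16(2L+1)$ and $M_Y\le2L+1$. The downward drift gives $\ell=O(L)$.

Let $f(x)$ be the mean of $X/\langle X\rangle_V$ for shots from $x$. Since $f\pi_V$ is a probability distribution, every $\phi$ satisfies

$$\langle(f-1)\phi\rangle_V^2\le(\max\phi-\min\phi)^2\le Z_VR_V\langle\phi(1-K)\phi\rangle_V.$$

Hence $\langle(f-1)(1-K)^{-1}(f-1)\rangle_V\le Z_VR_V=16L(2L+1)$.

The spectrum of $K$ is nonnegative, and $\sum_{j\ge1}\lambda^{ju}\le1/[u(1-\lambda)]$ for $0\le\lambda<1$. Summing the covariances gives

$$\frac{N\,\mathrm{Var}\,\overline X}{\langle X\rangle_V^2}\le M_X+\frac{32L(2L+1)}u.$$

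With $u=L$, a total of $N=O(L/\varepsilon^2)$ shots suffices, at a cost of $O(L^2/\varepsilon^2)$ steps.

---

[1] H. Grubmüller, Phys. Rev. E **52**, 2893 (1995).

[2] A. F. Voter, Phys. Rev. Lett. **78**, 3908 (1997).

[3] P. Tiwary and M. Parrinello, Phys. Rev. Lett. **111**, 230602 (2013).

[4] D. Ray, N. Ansari, V. Rizzi, M. Invernizzi, and M. Parrinello, J. Chem. Theory Comput. **18**, 6500 (2022).

[5] J. McCarty, O. Valsson, P. Tiwary, and M. Parrinello, Phys. Rev. Lett. **115**, 070601 (2015).

[6] T. Lelièvre and F. Nier, arXiv:1309.3898; T. Lelièvre, arXiv:1801.05347.

[7] N. Mazzaferro, S. Sasmal, P. Cossio, and G. M. Hocky, arXiv:2403.10668.

[8] N. Mazzaferro, W. J. Peña Ccoa, P. Cossio, and G. M. Hocky, arXiv:2604.27136.

[9] T. Pal, N. Mazzaferro, P. Cossio, and G. M. Hocky, arXiv:2611.22137.

[10] M. Petersen, S. Lichtinger, and R. Covino, arXiv:2608.02536.

[11] D. Chandler, J. Chem. Phys. **68**, 2959 (1978).

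[12] G. Hummer, J. Chem. Phys. **120**, 516 (2004).

[13] J. Daru and A. Stirling, J. Chem. Theory Comput. **10**, 1121 (2014).

[14] G. Menzl, A. Singraber, and C. Dellago, Faraday Discuss. **195**, 345 (2016).

[15] T. S. van Erp, D. Moroni, and P. G. Bolhuis, J. Chem. Phys. **118**, 7762 (2003).

[16] T. S. van Erp, arXiv:cond-mat/0605260.

[17] M. Negedly, S. Falkner, A. Coretti, and C. Dellago, arXiv:2609.20461.

[18] W. E and E. Vanden-Eijnden, Annu. Rev. Phys. Chem. **61**, 391 (2010).

[19] A. M. Horowitz, Phys. Lett. B **268**, 247 (1991); G. Bussi and M. Parrinello, Phys. Rev. E **75**, 056707 (2007).

[20] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).

[21] J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Am. Math. Soc. **367**, 3807 (2015).

[22] A. Guillin and F.-Y. Wang, J. Differ. Equ. **253**, 20 (2012).

[23] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

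[24] E. Kaufmann, O. Cappé, and A. Garivier, J. Mach. Learn. Res. **17**, 1 (2016).
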